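\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
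\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\zs}{\underline{0}}
\newcommand{\Gb}{\Gamma^{\mathrm{int}}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title[Singular Hitchin fibres beyond $\fsl(2)$-type]{Singular fibres of the symplectic and odd orthogonal Hitchin system beyond $\fsl(2)$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be an integral spectral curve of the $\Sp(2n,\C)$- or $\SO(2n+1,\C)$-Hitchin system and let $Y$ be its quotient by the natural involution. Horn stratified the Hitchin fibre by semi-abelian spectral data when $Y$ is smooth. We construct such a stratification whenever the union of $Y$ and the zero section has at worst triple points. For $\Sp(4,\C)$ and $\SO(5,\C)$ this covers every integral spectral curve. The bound is optimal: for every $n\geq 3$ and every base curve, we exhibit a fibre with a single point of multiplicity four and no semi-abelian stratification.

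We also show that the symplectic fibre is the union of $\SL(2,\C)$-Hitchin fibres on partial normalisations of $Y$ if and only if $Y$ has at worst double points, and we extend the Langlands correspondence of the spectral data.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$ with canonical bundle $K$. The Hitchin map $\Hit_G$ fibres the moduli space of $G$-Higgs bundles on $X$ over a vector space. The components of a general fibre are abelian torsors \cite{Hi87}, and Langlands dual groups give rise to dual abelian varieties \cite{Hi07,DP12}. The singular fibres are far less understood. They can be written in terms of torsion-free sheaves on the spectral curve \cite{BNR89,Sch98}, but this alone says little about their shape.

For $\SL(2,\C)$ an explicit picture is due to Gothen and Oliveira \cite{GO13} and to Horn \cite{Ho1}. Horn's semi-abelian spectral data consist of an abelian part, which is a line bundle on the normalised spectral curve, and of Hecke parameters, which range over a product of copies of $\C^*$ and $\C$. We ask how far this picture holds for the dual groups $G=\Sp(2n,\C)$ and $G=\SO(2n+1,\C)$.

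Both groups have the Hitchin base $B_{2n}=\bigoplus_{j=1}^n H^0(X,K^{2j})$. A point $b=(a_2,\dots,a_{2n})$ defines a polynomial $P(\eta)=\eta^n+a_2\eta^{n-1}+\dots+a_{2n}$ and two curves
\[
\Sigma=\{P(\lambda^2)=0\}\subset\Tot K,\qquad Y=\{P(\eta)=0\}\subset\Tot K^2 .
\]
The second is the quotient of the first by $\sigma(\lambda)=-\lambda$. \emph{We assume throughout that $\Sigma$ is integral.} We write $\zs$ for the zero section of $K^2$, and $\tilde\Sigma\to\tilde Y$ for the double covering of the normalisations. Let $\Prym(b)$ be the kernel of $\Nm:\Jac\tilde\Sigma\to\Jac\tilde Y$ and $\Prym^0(b)$ its identity component.

\subsection*{Singular Hitchin fibres of rank two type}
In \cite{Ho2} the point $b$ is said to be of $\fsl(2)$-type if $Y$ is smooth. Horn proves that $\Hit_G^{-1}(b)$ is then stratified by finite coverings of $(\C^*)^r\times\C^s$-bundles over an abelian torsor. For $n\geq2$ his hypothesis fails on a hypersurface in $B_{2n}$.

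We say that $b$ is of \emph{rank two type} if all points of the curve $Y\cup\zs$ have multiplicity at most three. So $Y$ may have arbitrary double points on the zero section, and arbitrary double and triple points elsewhere.

\begin{theo}[Theorems \ref{theo:sp}, \ref{theo:so}]\label{theo:A}
Let $G=\Sp(2n,\C)$ or $\SO(2n+1,\C)$ and let $b$ be of rank two type. Then
\[
\Hit_G^{-1}(b)=\bigsqcup_{i}\cS_i
\]
with finitely many locally closed subvarieties $\cS_i$, each a finite unbranched covering of a $(\C^*)^{r_i}\times\C^{s_i}$-bundle over $\Prym(b)$. Moreover, $\cS_i$ is itself a $(\C^*)^{r_i}\times\C^{s_i}$-bundle over a finite unbranched covering of $\Prym(b)$.
\end{theo}

We call the base and the fibre of the last bundle the \emph{abelian part} and the \emph{Hecke parameters} of $\cS_i$. The theorem applies to all integral spectral curves if $n=2$. For any $n$ it applies to all those with simple singularities, and the multiplicity condition fails only in codimension at least five (Remark \ref{rema:range}).

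Horn derives his stratification from an isomorphism with a rank one Hitchin fibre on $Y$. For the symplectic group we find the exact range in which such a description survives.

\begin{theo}[Theorem \ref{theo:ident}]\label{theo:B}
For every Gorenstein partial normalisation $Y'\to Y$, direct image identifies a twisted $\SL(2,\C)$-Hitchin fibre on $Y'$ with a locally closed subvariety of $\Hit_{\Sp(2n,\C)}^{-1}(b)$. These subvarieties are disjoint. They cover the fibre if and only if $Y$ has at worst double points.
\end{theo}

To prove Theorem \ref{theo:A} we use a concrete form of Ng\^o's product formula \cite[\S4.15]{Ng10}, which reduces the problem to the affine Springer fibres of Kazhdan and Lusztig \cite{KL88}. After a change of projection, those that occur belong to groups of semisimple rank at most two. Pavings of affine Springer fibres were found by Goresky, Kottwitz and MacPherson for equivalued elements \cite{GKM06}, and by Lucarelli and Chen in type $A$ and low rank (see \cite{Ch14}). They do not suffice here. Our elements need not be equivalued, and already for a node the cells of a paving do not embed in the Hitchin fibre. Nor can we stratify by the local isomorphism type of the sheaf, as is done for compactified Prym varieties in \cite{MT07,Yu26}, because the local types now come in continuous families. We construct suitable decompositions directly, using the classical theory of modules over quadratic and cubic orders \cite{Ba63,DS10}.

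\subsection*{Langlands duality for rank two type fibres}
For $\fsl(2)$-type fibres, Horn shows that the two groups have dual abelian parts and isomorphic Hecke parameters. This extends as follows.

\begin{theo}[Section \ref{sec:langlands}]\label{theo:C}
Let $b$ be of rank two type. The stratifications of Theorem \ref{theo:A} for the two groups are related as follows.
\begin{itemize}
\item[i)] The abelian part of each stratum is a union of torsors under an abelian variety $A$ with isogenies $\Prym^0(b)^\vee\to A\to\Prym^0(b)$. Suppose that no point of $\zs$ lies on two branches of $Y$ which both meet $\zs$ with odd multiplicity. Then $A=\Prym^0(b)$ for all symplectic strata and $A=\Prym^0(b)^\vee$ for all orthogonal strata.
\item[ii)] The disjoint unions of the Hecke parameters of all strata are piecewise isomorphic. If $Y$ is smooth along $\zs$, the strata correspond bijectively and have isomorphic Hecke parameters.
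\end{itemize}
\end{theo}

The identity behind ii) is a counterpart, for our strata, of the rank two case of Waldspurger's non-standard fundamental lemma, proved in general by Ng\^o \cite{Ng10}. We verify it by a direct count.

\subsection*{Fibres without semi-abelian spectral data}
One would like to drop the condition on the singularities altogether. This is impossible, and the bound three cannot be raised. The notion of a semi-abelian stratification in the next statement (Definition \ref{defi:semiab}) includes the stratifications of Theorem \ref{theo:A}.

\begin{theo}[Section \ref{sec:counter}]\label{theo:D}
For every $X$ and every $n\geq3$ there is $b\in B_{2n}$ with the following properties. The curve $\Sigma$ is integral, $Y\cup\zs$ has one point of multiplicity four and otherwise only nodes, and neither $\Hit_{\Sp(2n,\C)}^{-1}(b)$ nor $\Hit_{\SO(2n+1,\C)}^{-1}(b)$ has a semi-abelian stratification.
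\end{theo}

\begin{coro}
For either group, all Hitchin fibres with integral spectral curve $\Sigma$ have a semi-abelian stratification if and only if $n\leq2$.
\end{coro}

The obstruction is an elliptic curve among the Hecke transformations. The idea goes back to the example of Bernstein and Kazhdan in the affine flag variety of $\Sp(6)$ \cite[Appendix]{KL88}, and we use \cite{GKM06} to control the cohomology. In our examples $a_{2n}$ has zeros of odd order, which is the case where the strata of \cite{Ho2} are genuine fibre bundles. We do not classify the individual singularities of higher multiplicity for which a stratification exists (see Remark \ref{rema:open}).

\subsection*{Reader's guide}
Section \ref{sec:sp} treats the symplectic group and contains the gluing construction, which serves both groups. Section \ref{sec:so} treats the odd orthogonal group. The two are compared in Section \ref{sec:langlands}, and Section \ref{sec:counter} contains the counterexamples.

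\section{Rank two type fibres of symplectic Hitchin systems}\label{sec:sp}

\subsection{Spectral curves of rank two type}
Since $\Sigma$ is integral, a Higgs bundle $(E,\Phi)$ over $b$ has no non-zero invariant isotropic subbundle and is therefore stable. All moduli spaces carry their reduced structure.

\begin{rema}\label{rema:range}
i) The multiplicity of a point of $Y$ is at most $n$. So for $n\leq2$ every $b$ with integral $\Sigma$ is of rank two type.

ii) If $\Sigma$ has only simple singularities, then $b$ is of rank two type. Indeed, $\Sigma\to Y$ is unbranched away from $\zs$. At a point of $\zs$ where $Y$ has multiplicity at least three, the equation of $\Sigma$ lies in $(z,\lambda^2)^3$, which is impossible for a simple singularity.

iii) The bundle $K^{2j}$ separates $(j-1)$-jets. Hence a point of multiplicity $m\leq n$ at a given place imposes $m(m+1)/2$ independent conditions on $b$. The two ways to violate our bound thus occur in codimension at least $6-1$ and $10-2$.
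\end{rema}

A \emph{cell} is a variety isomorphic to $(\C^*)^r\times\C^s$. Its \emph{class} is $(q-1)^rq^s\in\Z[q]$. A connected finite unbranched covering of a cell is a cell with the same $r$ and $s$. By a theorem of Rosenlicht \cite[Theorem 5]{Ro63}, every homogeneous space of a connected solvable linear algebraic group is a cell. A \emph{cell bundle} is a morphism of varieties whose fibres are cells and which is locally trivial in the classical topology.

\begin{defi}\label{defi:semiab}
A \emph{semi-abelian stratification} of $\Hit_G^{-1}(b)$ is a finite partition into locally closed subvarieties, each of which is a finite unbranched covering of a cell bundle over a finite union of torsors under abelian varieties isogenous to $\Prym^0(b)$.
\end{defi}

We put $\cO=\C[[z]]$ and $F=\C((z))$. A finite \'etale $F$-algebra $\EE$ is a product of Laurent series fields, and $\cO_\EE$ denotes its ring of integers. We write $I^\vee$ for the trace dual of a lattice $I\subset\EE$. An order $A\subset\EE$ is Gorenstein if and only if $A^\vee$ is principal. If $\dim_F\EE=2$, the orders are
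\[
A_k=\cO+z^k\cO_\EE,\qquad k\geq0 .
\]
They are generated by one element and hence Gorenstein. The \emph{multiplier ring} of a lattice $L$ in a faithful $\EE$-module is the order $\{a\in\EE\mid aL\subset L\}$.

\subsection{Symplectic Hitchin fibres as unions of $\SL(2,\C)$-Hitchin fibres}

\begin{lemm}\label{lemm:free}
Let $(V,\omega)$ be a symplectic $F$-vector space which is free of rank two over an \'etale algebra $\EE$ of self-adjoint endomorphisms. Let $\psi$ be the alternating $\EE$-bilinear form with $\omega=\tr\circ\,\psi$. Let $L$ be a self-dual lattice with multiplier ring $A$. Then the values of $\psi$ on $L$ generate $A^\vee$, and $L$ is free over $A$ if and only if $A$ is Gorenstein.
\end{lemm}

\begin{proof}
Let $I$ be the module generated by these values. An element $a$ lies in $I^\vee$ if and only if $\omega(aL,L)\subset\cO$, that is, $aL\subset L$. Hence $I=A^\vee$. If $L$ is free, then $I$ is principal. For the converse we may assume that $A$ is local. Then some value $\psi(v,w)$ generates $I$, and the identity $\psi(v,w)x=\psi(x,w)v+\psi(v,x)w$ shows that $v,w$ is a basis of $L$.
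\end{proof}

Let $Y'\to Y$ be a Gorenstein partial normalisation and $\pi':Y'\to X$ the projection. Let $\mathcal N(Y')$ be the moduli space of pairs $(\cF,\phi)$, where $\cF$ is a locally free sheaf of rank two on $Y'$ with $\det\cF\cong\omega_{Y'/X}$, and $\phi:\cF\to\cF\otimes\pi'^*K$ satisfies $\tr\phi=0$ and $\det\phi=-\eta$. The line bundle $\omega_{Y'/X}$ has even degree, so it has a square root. Twisting by its inverse identifies $\mathcal N(Y')$ with the fibre over $-\eta$ of the $\pi'^*K$-twisted $\SL(2,\C)$-Hitchin map on $Y'$.

\begin{theo}\label{theo:ident}
The direct image $\pi'_*$ is an isomorphism of $\mathcal N(Y')$ onto a locally closed subvariety of $\Hit_{\Sp(2n,\C)}^{-1}(b)$. The map
\[
\bigsqcup_{Y'}\mathcal N(Y')\longrightarrow\Hit_{\Sp(2n,\C)}^{-1}(b)
\]
is injective. It is surjective if and only if $Y$ has at worst double points, and in this case the union is finite.
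\end{theo}

\begin{proof}
By duality for $\pi'$, the trace $\pi'_*\omega_{Y'/X}\to\cO_X$ makes $\pi'_*\cF$ symplectic. The field $\pi'_*\phi$ is skew, with characteristic polynomial $\Nm(\lambda^2-\eta)=P(\lambda^2)$.

Conversely, take $(E,\Phi)$ in the Hitchin fibre. Letting $\eta$ act by the self-adjoint operator $\Phi^2$ turns $E$ into a torsion-free sheaf of rank two on $Y$. Its multiplier rings define a partial normalisation $Y(E)$. By Lemma \ref{lemm:free}, $(E,\Phi)$ comes from $\mathcal N(Y')$ if and only if $Y(E)=Y'$, and then it does so in a unique way.

The condition that $\cO_{Y'}$ preserves $E$ is closed, and the length of $\cO_{Y(E)}/\cO_Y$ is upper semicontinuous. So the locus $Y(E)=Y'$ is locally closed. Given a family in this locus over a reduced base, $\cO_{Y'}$ preserves the whole family, which is then locally free over $Y'$ by the fibrewise criterion. Hence the inverse of $\pi'_*$ is a morphism.

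At a double point the completed local ring of $Y$ is one of the rings $A_k$, for a suitable parameter $z$. So if $Y$ has at worst double points, it has finitely many partial normalisations, all Gorenstein, and the map is surjective.

Now let $y\in Y$ have multiplicity at least three and local ring $(R,\fm)$. Put $R'=(R:\fm)=(\fm:\fm)$. The canonical module of $R'$ is $(R:R')=\fm$. If it were of the form $fR'$, we would have $\fm^2=f\fm$ and
\[
2=\dim\fm/\fm^2=\dim R/fR\geq3 .
\]
So $R'$ is not Gorenstein. Consider the symplectic Higgs bundle obtained from the direct image of $\cO_\Sigma$ by twisting with $K^{n-1/2}$ (see \cite{HN24}). For its form, the dual of a fractional ideal $\mathcal J$ on $\Sigma$ is $\sigma(\cO_\Sigma:\mathcal J)$. Let $\mathcal J$ agree with $\cO_\Sigma$ away from $y$. If $y\notin\zs$, let it be the pull-back of $\fm$ at one preimage of $y$ and of $R'$ at the other. If $y\in\zs$, let it be $\fm\oplus\lambda R'$, which is an $\cO_\Sigma$-module because $\eta\in\fm$. In both cases $\mathcal J$ is self-dual and has multiplier ring $R'$ on $Y$. The resulting Higgs bundle is not in the image.
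\end{proof}

\subsection{Hecke transformations and gluing}\label{ssec:gluing}
In this subsection $G$ is either of the two groups.

Let $V$ be a symplectic or odd orthogonal $F$-vector space containing a self-dual lattice. Let $\gamma$ be a regular semisimple skew endomorphism with integral eigenvalues. Its affine Springer fibre is
\[
\cX(\gamma)=\{L\subset V\text{ self-dual lattice}\mid\gamma L\subset L\}.
\]
Let $\KK$ be the \'etale algebra generated by $\gamma$ on $\operatorname{im}\gamma$, with the involution $\sigma(\gamma)=-\gamma$, and put
\[
\EE=\KK^\sigma,\qquad T=\{u\in\KK\mid u\sigma(u)=1\},\qquad \ft=\{\xi\in\KK\mid\sigma(\xi)=-\xi\}.
\]
We let $T$ act as the identity on $\ker\gamma$. It is then the centraliser of $\gamma$, with Lie algebra $\ft$. The element $-1\in T$ acts trivially on $\cX(\gamma)$ in the symplectic case, but need not do so in the orthogonal case. The norm $\KK^\times\to\EE^\times$ is surjective, also on units. By \cite{KL88}, $\cX(\gamma)$ is locally of finite type, and its irreducible components are projective and finite in number up to $T$.

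Fix $(E_0,\Phi_0)\in\Hit_G^{-1}(b)$. Let $\Delta\subset X$ be the finite set over which $\Sigma\to X$ is not \'etale, and $U=X\setminus\Delta$. At $p\in\Delta$ we choose a coordinate $z$ and apply the above to $\gamma=\Phi_0/dz$ on the punctured formal disc. By Hensel's lemma every $\gamma$-stable lattice splits according to the eigenvalues of $\Phi_0(p)$. Hence $\cX(\gamma)$ and $T$ are products of factors $\cX_y$ and $T_y$, indexed by the points $y\in Y$ over $p$. In the orthogonal case $\ker\gamma$ belongs to the factor with $y\in\zs$. If there is no such $y$, it is a line with a unique self-dual lattice.

\begin{lemm}\label{lemm:rank}
Let $y\in Y$ have multiplicity $m$.
\begin{itemize}
\item[i)] If $y\notin\zs$, then $\cX_y$ is the space of fractional ideals of $\hat\cO_{Y,y}$, and $T_y$ is the unit group of its total ring of fractions.
\item[ii)] If $y\in\zs$, there is a monic polynomial $P_y$ of degree $m$, independent of $G$, such that $(\cX_y,T_y)$ is the pair attached to an element of $\fsp(2m,F)$ with characteristic polynomial $P_y(\lambda^2)$, respectively of $\fso(2m+1,F)$ with characteristic polynomial $\lambda P_y(\lambda^2)$.
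\end{itemize}
\end{lemm}

\begin{proof}
i) The summands of $V$ at the two preimages of $y$ in $\Sigma$ are isotropic and dual to each other. A self-dual lattice is determined by its part in one of them, which is arbitrary.

ii) Put $z'=z+c\eta$ for general $c\in\C$. By Weierstrass preparation the germ of $Y$ is given by a monic $P_y\in\C[[z']][\eta]$ of degree $m$. The $\gamma$-stable lattices in the summand $V_y$ are the finitely generated submodules of full rank over $\C[[z,\lambda]]=\C[[z',\lambda]]$. Such a lattice is self-dual if and only if it is its own annihilator under $\langle v,w\rangle=\Res\omega(v,w)\,dz$, where $\omega$ is the form on $V$. The operator $z'$ is self-adjoint for this pairing. So
\[
\omega'(v,w)=\sum_j\langle z'^jv,w\rangle\, z'^{-j-1}
\]
is a $\C((z'))$-bilinear form with the same symmetry and the same self-dual $\gamma$-stable lattices. The operator $\gamma$ is skew for $\omega'$ and has the stated characteristic polynomial over $\C((z'))$. Finally, $\KK$ and $\sigma$ are unchanged.
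\end{proof}

\begin{defi}\label{defi:adm}
An \emph{admissible decomposition} of $\cX_y$ is a partition into finitely many locally closed $T_y$-stable \emph{pieces}, such that $T_y$ permutes the connected components of each piece transitively and every component $Z$ satisfies the following.
\begin{itemize}
\item[(A1)] A connected solvable linear algebraic group acts transitively on $Z$. If $-1\in T_y$ preserves $Z$, it commutes with this action.
\item[(A2)] If $L\in Z$, $\xi\in\ft$, and the first order deformation $(1+\varepsilon\xi)L$ is tangent to $Z$, then $\xi$ is integral.
\end{itemize}
\end{defi}

By (A1) the components are cells. For symplectic lattices and for fractional ideals, (A2) holds as soon as all $L\in Z$ span the same lattice $M$ over the maximal order. Indeed, a tangent deformation then stays inside $M$. So $\xi L\subset M$, whence $\xi M\subset M$.

\begin{prop}\label{prop:glue}
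Suppose that every $\cX_y$ has an admissible decomposition. Then $\Hit_G^{-1}(b)$ has a stratification as in Theorem \ref{theo:A}, with one stratum for each choice of a piece at every $y$. Its Hecke parameters are isomorphic to the product of the corresponding cells.
\end{prop}

\begin{proof}
Put $\cX=\prod\cX_y$ and $T=\prod T_y$, where $y$ runs over the points above $\Delta$. The products of pieces satisfy Definition \ref{defi:adm} for $(\cX,T)$.

\emph{Step 1: The abelian part.} For large $N$ we have $z^N\cO_\KK\subset\cO[\gamma]$ at all $p\in\Delta$. So the elements of $T$ congruent to $1$ modulo $z^N$ act trivially on $\cX$. Let $\Gamma$ be the quotient of $T$ by these, and $\Gb\subset\Gamma$ the image of the integral elements. The commutative linear algebraic group $\Gb$ is the product of its identity component $\Gamma^0$ and one group of signs for each ramification point of $\tilde\Sigma\to\tilde Y$.

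Let $\cP$ be the kernel of the norm map between the generalised Jacobians of $\tilde\Sigma$ and $\tilde Y$ with modulus the pull-back of $N\Delta$. Its points are triples $(\cL,\nu,\tau)$. Here $\cL$ is a line bundle on $\tilde\Sigma$, $\nu$ trivialises $\Nm\cL$, and $\tau$ is a formal trivialisation of $\cL$ above $\Delta$ of norm one, taken modulo $z^N$. An element $u\in T$ acts by replacing $\tau$ with $u\tau$, which changes the extension of $\cL$ across $\Delta$ if $u$ is not integral. There is an exact sequence
\begin{equation}\label{eq:P}
1\to\{\pm1\}\to\Gb\to\cP\to\Prym(b)\to1 .
\end{equation}

\emph{Step 2: The product formula.} Over $U$, the image of $\Phi_0$ in $E_0$ is the direct image of a line bundle on $\Sigma|_U$. Tensor this line bundle with $\cL$ and transport the bilinear form by $\nu$. Then use $\tau$ to glue in the lattices $L\in\cX$. This defines a $\Gamma$-invariant morphism
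\[
\Theta:\cP\times\cX\to\Hit_G^{-1}(b).
\]
For any $(E,\Phi)$ in the fibre, the local isomorphisms with $(E_0,\Phi_0)$ over $U$ form a torsor under the centraliser of $\Phi_0$. Such a torsor is the same as a pair $(\cL,\nu)$ on $\Sigma|_U$. Since the norm is surjective, $\cL$ has a trivialisation $\tau$ of norm one on the punctured discs, unique up to $T$. So $\Theta$ is surjective and its fibres are the $\Gamma$-orbits.

The quotient $(\cP\times\cX)/\Gamma$ is compact in the classical topology, by \eqref{eq:P} and because $\cX$ has finitely many components up to $T$. As the Hitchin fibre is Hausdorff, $\Theta$ induces a homeomorphism from this quotient.

\emph{Step 3: The strata.} Let $Z$ be a component of a piece and put $\cS=\Theta(\cP\times Z)$. Its preimage is $\cP\times TZ$. By Step 2, $\cS$ is locally closed in the classical topology. It is also constructible, so it is a locally closed subvariety. These sets partition the fibre.

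The stabiliser $\Gamma_Z$ of $Z$ contains $\Gamma^0$. It lies in $\Gb$ because $Z$ is a bounded set of lattices. We obtain a homeomorphism and a fibre bundle
\begin{equation}\label{eq:stratum}
\cS\longleftarrow(\cP\times Z)/\Gamma_Z\longrightarrow\cP/\Gamma_Z .
\end{equation}
The base is a finite unbranched covering of $\Prym(b)$, and the fibre is $Z/(\Gamma_Z\cap\{\pm1\})$. By (A1), $\Gamma_Z\cap\{\pm1\}$ acts trivially or freely on $Z$, and the quotient is again homogeneous under a connected solvable group. So it is a cell isomorphic to $Z$.

\emph{Step 4: The left arrow in \eqref{eq:stratum} is an isomorphism.} It suffices to show that it is an immersion. Suppose that a tangent vector to $\cP\times Z$ induces the trivial deformation of the Higgs bundle. Restricting a trivialisation to $U$ trivialises the deformation of $(\cL,\nu)$ there. So the vector is given by the action of some $1+\varepsilon\xi$, $\xi\in\ft$, on $\tau$ and $L$. By (A2), $\xi$ is integral, and the vector is tangent to a $\Gamma^0$-orbit.

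Locally the moduli space is the quotient of the deformation space by the automorphism group. This group is the stabiliser in $\Gamma$, so it lies in $\{\pm1\}$, and by (A1) it is constant along $\cP\times Z$. Hence our family lies in the fixed locus of the automorphism group, and this locus embeds in the quotient.

\emph{Step 5: The covering.} The group $\Gb/\{\pm1\}$ is the product of a connected group and an elementary abelian $2$-group. So the image of $\Gamma_Z$ has a finite complement $\Lambda$ in it. By \eqref{eq:P}, $\Lambda$ acts freely on $\cP/\Gamma_Z$ with quotient $\Prym(b)$. Let $\Lambda$ act on $(\cP\times Z)/\Gamma_Z$ through the first factor. Then $\cS\to\cS/\Lambda$ is a finite unbranched covering of a cell bundle over $\Prym(b)$.
\end{proof}

\subsection{Semi-abelian spectral data for rank two type fibres}
We begin away from the zero section. That an ideal of a cubic order is principal or dual to a principal one over its multiplier ring is classical (see \cite{DS10}); we recall the argument.

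\begin{prop}\label{prop:cubic}
If $y\notin\zs$ has multiplicity $m\leq3$, then $\cX_y$ has an admissible decomposition.
\end{prop}

\begin{proof}
Choose $z$ such that $R=\hat\cO_{Y,y}$ is free of rank $m$ over $\cO$, and let $\EE$ be its ring of fractions. Here $-1$ acts trivially and a cell is a group, so (A1) only asks that the components be cells.

Let $I$ be a fractional ideal with multiplier ring $A$. The $m$-dimensional algebra $\bar A=A/zA$ acts faithfully on the $m$-dimensional space $\bar I=I/zI$. If $\bar A$ is generated by one element, then $\bar I$ is cyclic and $I$ is principal over $A$. For $m\leq2$ this is always so, and there are finitely many $A$. Then the $T_y$-orbits form an admissible decomposition, because their components are $\cO_\EE^\times$-orbits.

Let $m=3$. If $\bar A$ is not generated by one element, then $\bar A=\C\oplus\mathfrak n$ with $\mathfrak n^2=0$. According as $\mathfrak n\bar I$ has dimension two or one, either $\bar I$ or its dual is cyclic. So exactly one of $I$ and $I^\vee$ is principal.

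We next parametrise the orders $A$. Fix a basis $1,v_1,v_2$ of $\cO_\EE$. Every lattice between $\cO$ and $\cO_\EE$ is of the form
\[
\cO\oplus\cO(z^iv_1+xv_2)\oplus\cO z^jv_2
\]
with unique $i,j\geq0$ and $x\in\cO/z^j$. Only finitely many $(i,j)$ occur for lattices containing $R$. Fix one such pair. That the lattice is a ring containing $R$ is expressed by finitely many conditions $f(x)\in\cO$ with $f\in F[x]$. So is the further condition that $\bar A$ is not generated by one element, since it says that the cubic form $a\mapsto1\wedge a\wedge a^2$ on $A$ vanishes modulo $z$.

Each set $\{x\in\cO\mid f(x)\in\cO\}$ is a finite union of balls $x_0+z^k\cO$. Indeed, if the coefficients of $f$ have a pole, then $x$ reduces to a root $x_0$ of the most polar part of $f$. The polynomial $f(x_0+zx')$ has a pole of lower order, and we conclude by induction. Two balls are nested or disjoint, and the image of a ball in $\cO/z^j$ is an affine space. Thus the orders $A\supset R$ form a finite disjoint union of affine spaces $\mathbb A$, and so do those for which $\bar A$ is not generated by one element.

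As pieces we take the sets $\{uA\mid u\in\EE^\times,A\in\mathbb A\}$ for the first list and $\{uA^\vee\mid u\in\EE^\times,A\in\mathbb A\}$ for the second. They partition $\cX_y$. Duality is an automorphism of $\cX_y$ inverting $T_y$, so it suffices to treat sets of the first form.

The colength of $A$ in $\cO_\EE$ is a semicontinuous function of $I$. Where it is constant, $I\mapsto A$ is a morphism and being principal is an open condition. So our set is locally closed. On it $\dim\cO_\EE I/I$ is constant, hence $\cO_\EE I$ is locally constant. The set is therefore a disjoint union of translates of its open and closed part $Z$ where $\cO_\EE I=\cO_\EE$. This part satisfies (A2) and is the family of the groups $\cO_\EE^\times/A^\times$ over $\mathbb A$.

The idempotents of $A$ span its image in $\cO_\EE/\operatorname{rad}\cO_\EE$. The dimension of this image is lower semicontinuous, while containing a given idempotent is a closed condition. So all $A\in\mathbb A$ have the same idempotents. The exponential now identifies $Z$ with the product of a torus and the vector bundle with fibres $\operatorname{rad}\cO_\EE/\operatorname{rad}A$ over $\mathbb A$. Vector bundles on affine space are trivial, so $Z$ is a cell.
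\end{proof}

On the zero section we need the rank one case, which is the local content of \cite{Ho1}. For $d\in\frac12\Z$ put $c(d)=0$ if $d<0$, $c(0)=1$, and for $d>0$
\[
c(d)=(q-1)q^{d-1}\quad(d\in\Z),\qquad c(d)=q^{d-1/2}\quad(d\notin\Z).
\]

\begin{lemm}\label{lemm:one}
Let $(V,\psi)$ be a symplectic plane over $\EE=\C((t))$. Let $\gamma\in\fsl(V)$ have eigenvalues of $t$-adic valuation $\alpha\in\frac12\Z_{\geq0}$. Consider the $\gamma$-stable $\cO_\EE$-lattices $M$ for which $\psi(M,M)$ is a given fractional ideal, and let $l$ be maximal with $\gamma M\subset t^lM$. Then $l$ takes exactly the integer values in $[0,\alpha]$. The lattices with given $l$ form one locally closed $T$-orbit with stabiliser $T_l=T\cap\cO_\EE[t^{-l}\gamma]$. Its components are cells of class $c(\alpha-l)$.
\end{lemm}

\begin{proof}
The operator $\gamma'=t^{-l}\gamma$ is non-zero and trace-free on $M/tM$, so it has a cyclic vector. Hence $M=\cO_\EE[\gamma']v$. Since units have square roots, we can scale $v$ so that $\psi(v,\gamma'v)$ is a fixed generator of the given ideal. Replacing $v$ by $uv$ multiplies this value by $u\sigma(u)$. So such vectors exist and form one $T$-orbit, and they give lattices precisely when $\gamma'$ is integral.

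If $\alpha\notin\Z$, then $T=\pm\exp(\cO_\EE t^{-\lfloor\alpha\rfloor}\gamma)$ and $T_l=\pm\exp(\cO_\EE\gamma')$. If $\alpha\in\Z$, then $T\cong\EE^\times$, with $T_\alpha=\cO_\EE^\times$ and $T_l=\pm(1+t^{\alpha-l}\cO_\EE)$ for $l<\alpha$. This gives the classes.
\end{proof}

\begin{prop}\label{prop:sp4}
Let $V$ be symplectic of dimension two or four. Then $\cX(\gamma)$ has an admissible decomposition. The action in (A1) commutes with every element of $\mu=\{a\in\EE\mid a^2=1\}$ that preserves the cell.
\end{prop}

\begin{proof}
We define $\Gamma$ and $\Gamma^0$ from $T$ as in the proof of Proposition \ref{prop:glue}. In dimension two take the orbits of Lemma \ref{lemm:one}, whose components are $\Gamma^0$-orbits.

Let $\dim V=4$. Then $\EE=F[\gamma^2]$ is $F\times F$ or a ramified quadratic field, and $\gamma$ is $\EE$-linear and trace-free. Define $\beta$ by $\cO[\gamma^2]=A_\beta$.

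\emph{Step 1: Discrete invariants.} The multiplier ring of $L\in\cX(\gamma)$ is $A_k$ for some $k\leq\beta$, and fixing $k$ is a locally closed condition. By Lemma \ref{lemm:free}, the self-dual lattices with multiplier ring $A_k$ are the modules $A_kv\oplus A_kw$ with $\psi(v,w)$ a fixed generator of $A_k^\vee$. The lattice $M=\cO_\EE L$ satisfies $\psi(M,M)=\cO_\EE A_k^\vee$. It depends algebraically on $L$, since $\dim M/L=2k$.

Apply Lemma \ref{lemm:one} over each factor of $\EE$. This gives tuples $\alpha=(\alpha_i)$ and $l=(l_i)$ with one entry for each factor. The lattices $L$ with given $(k,l)$ form a locally closed set mapping equivariantly to $T/T_l$. So this set is $T\times^{T_l}\Xi$, where $\Xi$ is the fibre over one lattice $M$.

\emph{Step 2: The fibre.} For $k=0$ it is a point. Let $k\geq1$ and suppose that $\Xi$ contains a lattice $L_0$. Choose a basis of $L_0$ as above and put
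\[
H=\SL(2,\cO_\EE/z^k),\qquad H_0=\SL(2,\cO/z^k).
\]
The self-dual lattices with multiplier ring $A_k$ that span $M$ form the space $H/H_0$. The reduction $\bar\gamma$ of $\gamma$ modulo $z^k$ lies in $\fsl(2,\cO/z^k)$, and
\[
\Xi=\{h\in H\mid h^{-1}\bar\gamma h\in\fsl(2,\cO/z^k)\}/H_0 .
\]

We claim that the centraliser $C\subset H$ of $\bar\gamma$ is transitive on $\Xi$. This is clear if $\bar\gamma=0$. Otherwise $\bar\gamma=z^j\gamma'$ with $j<k$ and $\gamma'\in\fsl(2,\cO/z^{k-j})$ non-zero modulo $z$. An $H$-conjugate of $\bar\gamma$ with entries in $\cO/z^k$ has the form $z^j\gamma''$, where $\gamma''$ is non-zero modulo $z$ and $\det\gamma''=\det\gamma'$. Over $\cO/z^{k-j}$ both $\gamma'$ and $\gamma''$ are conjugate to the same companion matrix. As units have square roots, they are conjugate by a matrix of determinant one, which lifts to $H_0$. The claim follows.

On each factor of $\EE$ choose an eigenline of $t^{-l_i}\gamma$ on $M/tM$. Let $B\subset H$ be the stabiliser of these lines. It is connected and solvable, and $B\cap C$ contains the image of $T_l$. There are two cases.
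\begin{itemize}
\item[(a)] $\bar\gamma=0$. Then $\Xi=H/H_0$. The group $B$ contains the kernel of the reduction of $H$ to $\SL(2,\C)$, respectively $\SL(2,\C)^2$. So it has one orbit on $\Xi$ if $\EE$ is a field, and two by the Bruhat decomposition if $\EE$ is split.
\item[(b)] $\bar\gamma\neq0$. On each factor the reduction of $C$ centralises the non-zero reduction of $\gamma'$, so $C\subset B$. By Hensel's lemma the reduction of $C$ is this whole centraliser, which is $\C^*$ or $\{\pm1\}\times\C$ on each factor. The kernel of the reduction is unipotent. Hence $\mu$ meets every component of $C$.
\end{itemize}

\emph{Step 3: The cells.} As pieces we take the sets $T\times^{T_l}\Xi'$, where $\Xi'$ is an orbit of $B\cap C$ on $\Xi$. They are finite in number and locally closed. As $\mu\subset T_l$, the group $T$ is transitive on the components of each.

Let $\Gamma_l$ be the image of $T_l$ in $\Gamma$. On each factor of $\EE$, the group $\Gamma$ is the product of a vector group with $\{\pm1\}$ or $\Z\times\C^*$. The subgroup $\Gamma_l$ is the product of a vector subgroup with $\{\pm1\}$ or $\C^*$. So there is a closed subgroup $\Gamma'$ with $\Gamma=\Gamma'\Gamma_l$ and $\Gamma'\cap\Gamma_l\subset\mu$. Therefore
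\begin{equation}\label{eq:piece}
T\times^{T_l}\Xi'=(\Gamma'\times\Xi')/(\Gamma'\cap\Gamma_l).
\end{equation}
Since $\mu$ is central in $H$, the solvable group $\Gamma'\times(B\cap C)$ acts on this quotient. The action is transitive and commutes with $\mu$. Passing to the identity component gives (A1) and the last assertion. Finally, $\cO_\KK L=\cO_\KK M$ is constant on each component, which gives (A2).
\end{proof}

\begin{theo}\label{theo:sp}
Theorem \ref{theo:A} holds for $G=\Sp(2n,\C)$.
\end{theo}

\begin{proof}
By Lemma \ref{lemm:rank} and Propositions \ref{prop:cubic} and \ref{prop:sp4}, every $\cX_y$ has an admissible decomposition. Apply Proposition \ref{prop:glue}.
\end{proof}

\section{Rank two type fibres of odd orthogonal Hitchin systems}\label{sec:so}

Away from the zero section the spaces $\cX_y$ are the same for both groups. On the zero section, Lemma \ref{lemm:rank} lets us use the exceptional isomorphisms $\SO(2m+1)\cong\mathsf{PSp}(2m)$ for $m=1,2$, whatever the value of $n$.

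For $\gamma\in\fso(2m+1,F)$ let $\gamma^s\in\fsp(2m,F)$ be its image in the spin representation. If the non-zero eigenvalues of $\gamma$ are $\pm\lambda_i$, those of $\gamma^s$ are
\begin{equation}\label{eq:spin}
\pm\tfrac12\lambda_1\quad(m=1),\qquad \pm\tfrac12(\lambda_1+\lambda_2),\ \pm\tfrac12(\lambda_1-\lambda_2)\quad(m=2).
\end{equation}

\begin{prop}\label{prop:so5}
Let $V$ be orthogonal of dimension three or five. Then $\cX(\gamma)$ has an admissible decomposition whose pieces correspond bijectively to those of $\cX(\gamma^s)$ and have the same cells. If $\prod\lambda_i^2$ has odd valuation, then $-1\in T$ preserves no cell.
\end{prop}

\begin{proof}
The group $\SO(V)$ is the group of symplectic similitudes of the spin representation modulo scalars. Its affine Grassmannian has two components, and a similitude exchanges them if and only if its multiplier has odd valuation. The neutral component is equivariantly isomorphic to the affine Grassmannian of $\Sp(2m)$, and it meets $\cX(\gamma)$ in $\cX(\gamma^s)$. In these terms
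\[
T=\{u\in F[\gamma^s]\mid u\sigma(u)\in F^\times\}/F^\times .
\]
The norm is surjective, so some element of $T$ exchanges the two components. A multiplier of even valuation is a square. So the elements preserving the components form the image of the centraliser of $\gamma^s$ in $\Sp(2m,F)$.

Hence the $T$-saturations of the pieces of Proposition \ref{prop:sp4} are disjoint and locally closed, and their components are translates of the old cells. Condition (A2) carries over, since by \eqref{eq:spin} an element of $\ft$ is integral on $V$ if and only if it is integral in the spin representation.

It remains to identify $-1\in T$, which acts by $1$ on $\ker\gamma$ and by $-1$ on its orthogonal complement. For $m=1$ it is represented by $w=\gamma^s$. For $m=2$ it is represented by the trace-free part $w$ of $(\gamma^s)^2$, whose eigenvalues are $\pm\frac12\lambda_1\lambda_2$. In both cases the multiplier is $\pm\frac14\prod\lambda_i^2$. If it has odd valuation, $-1$ exchanges the components of the Grassmannian and preserves no cell.

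Suppose that the valuation is even. For $m=1$ the cells are $\Gamma^0$-orbits and $T$ is commutative. For $m=2$ a scalar multiple of $w$ lies in $\mu$, and the last assertion of Proposition \ref{prop:sp4} applies. So (A1) holds in both cases.
\end{proof}

\begin{theo}\label{theo:so}
Theorem \ref{theo:A} holds for $G=\SO(2n+1,\C)$.
\end{theo}

\begin{proof}
Combine Lemma \ref{lemm:rank} with Propositions \ref{prop:cubic}, \ref{prop:so5} and \ref{prop:glue}.
\end{proof}

\section{Langlands correspondence for rank two type Hitchin fibres}\label{sec:langlands}

We first compare the Hecke parameters. For $\gamma\in\fsp(4,F)$ let $\theta(\gamma)\in\Z[q]$ be the sum of the classes of the cells of Proposition \ref{prop:sp4}, taking one cell from each piece. Put $\theta(\gamma)=0$ if the eigenvalues of $\gamma$ are not all integral.

\begin{prop}\label{prop:count}
Let $\gamma\in\fsp(4,F)$ be regular semisimple with eigenvalues $\pm\lambda_1,\pm\lambda_2$. Then $\theta(\gamma)$ depends only on the $F$-rank $\rho$ of $T$ and on the unordered quadruple of valuations of
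\[
\lambda_1,\quad\lambda_2,\quad\lambda_1+\lambda_2,\quad\lambda_1-\lambda_2 .
\]
\end{prop}

\begin{proof}
We may assume that the valuations are non-negative, and we keep the notation of the proof of Proposition \ref{prop:sp4}. Let $e=1$ if $\EE$ is split and $e=2$ otherwise. Let $D$ be the sum of the four valuations. Note that $\rho$ is the number of integers among the $\alpha_i$, that $\lambda_1\lambda_2$ has valuation $\sum\alpha_i$, and that $\lambda_1^2-\lambda_2^2$ has valuation $\beta+\frac{e-1}2$. Hence
\begin{equation}\label{eq:delta}
\delta:=\beta+\sum\lfloor\alpha_i\rfloor=D-1+\tfrac{\rho}{2}.
\end{equation}
Put $h(d)=\sum_{l\geq0}c(d-l)$. For $d\geq0$ this is $q^d$ if $d\in\Z$, and $1+q+\dots+q^{d-1/2}$ otherwise.

Finite coverings preserve the class of a cell. So by \eqref{eq:piece} the class of a cell is $\prod c(\alpha_i-l_i)$ times the class of a component of $\Xi'$. We list the pairs $(k,l)$ that occur and the total of these second factors.
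\begin{itemize}
\item[(a)] $l_i\geq ek$ for all $i$. The factor is the class of $H/H_0$. It is $q^{3k}$ if $k=0$ or $e=2$, and $q^{3k}-q^{3k-2}$ otherwise.
\item[(b)] $l_i=ej$ for all $i$, where $0\leq j<k$ and $k+j\leq\beta$. The factor is $q^{k+2j}$, except that it is $(q-1)q^{k+2j-1}$ if $e=1$ and $\alpha_1=\alpha_2=j$.
\end{itemize}
The inequality in (b) says that $\det_\EE(z^{-j}\gamma)\in A_{k-j}$. This is necessary by Step 2 of that proof. It is sufficient because we can take a basis of $M$ in which $z^{-j}\gamma$ is a companion matrix. Further, $\Xi=C/(C\cap H_0)$ has dimension $3j+(k-j)$, and it has a factor $\C^*$ only in the stated case.

Suppose first that one of the four valuations is zero. Any two of the four linear forms are independent, so three valuations vanish and the fourth is $D$. If both $\lambda_1\pm\lambda_2$ are units, then $e=1$, $\beta=0$ and $\theta=h(\alpha_1)h(\alpha_2)$. Otherwise all $\alpha_i$ vanish, and $\theta$ is $1+\sum_{k=1}^\beta(q-1)q^{k-1}$ for $e=1$ and $1+\sum_{k=1}^\beta q^k$ for $e=2$. In every case $\theta(\gamma)=h(D)$.

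Now let all four valuations be positive. Replacing $\gamma$ by $\gamma/z$ lowers $\alpha_i$ by $e$ and $\beta$ by $2$. The terms (a) with $k\geq1$ and (b) with $j\geq1$ correspond to the terms of $\theta(\gamma/z)$ under $(k,l)\mapsto(k-1,l-e)$. They are $q^3$ times as large, except that the ratio is $q^3-q$ in (a) with $k=e=1$. Therefore
\[
\theta(\gamma)-q^3\theta(\gamma/z)=\theta_0+(q+\dots+q^\beta)\prod c(\alpha_i),
\]
where $\theta_0=h(\alpha_1)h(\alpha_2)-q\,h(\alpha_1-1)h(\alpha_2-1)$ for $e=1$, and $\theta_0=h(\alpha_1)$ for $e=2$. With $a=\sum\lfloor\alpha_i\rfloor$ we have $\prod c(\alpha_i)=(q-1)^\rho q^{a-\rho}$, and for both values of $e$ we find
\[
\begin{array}{c|c|c}
\rho&\theta_0&\theta(\gamma)-q^3\theta(\gamma/z)\\ \hline
0&1+q+\dots+q^a&1+q+\dots+q^\delta\\
1&q^a&q^\delta\\
2&(q-1)q^{a-1}&(q-1)q^{\delta-1}.
\end{array}
\]
By \eqref{eq:delta} the last column depends only on $D$ and $\rho$. The proposition follows by induction on the smallest valuation.
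\end{proof}

For the abelian parts we return to the groups $\cP$ and $\Gamma^0$ of Proposition \ref{prop:glue}.

\begin{lemm}\label{lemm:dual}
The group $\cP/\Gamma^0$ has two components, and its identity component is $\Prym^0(b)^\vee$.
\end{lemm}

\begin{proof}
The fundamental groups of the two generalised Jacobians are $H_1(\Sigma|_U,\Z)$ and $H_1(Y|_U,\Z)$. The double covering $\Sigma|_U\to Y|_U$ is connected and unbranched, and $H_2(\Z/2,\Z)=0$. So the map between these groups has cokernel $\Z/2$ and kernel $(1-\sigma)H_1(\Sigma|_U,\Z)$. These are $\pi_0(\cP)$ and $\pi_1(\cP)$.

Hence the identity component of $\cP/\Gamma^0$ is the covering of $\Prym^0(b)$ given by the lattice $(1-\sigma)H_1(\tilde\Sigma,\Z)$. The same lattice belongs to the isogeny
\[
1-\sigma:\ \Jac\tilde\Sigma/\operatorname{im}(\Jac\tilde Y)\to\Prym^0(b),
\]
whose source is $\Prym^0(b)^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:C}]
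i) The abelian part of a stratum is $\cP/\Gamma_Z$ with $\Gamma^0\subset\Gamma_Z\subset\Gb$. So the first assertion follows from Lemma \ref{lemm:dual} and \eqref{eq:P}.

The ramification points of $\tilde\Sigma\to\tilde Y$ correspond to the branches of $Y$ that meet $\zs$ with odd multiplicity. Suppose that each point lies on at most one such branch. Then $\Gb/\Gamma^0$ has a basis consisting of the elements $-1\in T_y$ at the points $y$ where $Y$ has odd intersection number with $\zs$. In the symplectic case these act trivially, so $\Gamma_Z=\Gb$. In the orthogonal case they preserve no cell of $\cX_y$ by Proposition \ref{prop:so5}, since the intersection number is the valuation of $P_y(0)$. So $\Gamma_Z=\Gamma^0$.

ii) Away from $\zs$ both groups have the same pieces. At a smooth point of $Y$ on $\zs$ they have the same cells, by Lemma \ref{lemm:one} and \eqref{eq:spin}. This proves the second assertion.

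At a double point on $\zs$ we have to compare two elements of $\fsp(4,F)$, with eigenvalues $\pm\lambda_1,\pm\lambda_2$ and $\pm\frac12(\lambda_1\pm\lambda_2)$. They have isogenous centralisers and the same quadruple of valuations. By Proposition \ref{prop:count} they have the same $\theta$. Multiplying over all $y$, we see that the two disjoint unions have the same total class. Every cell is a disjoint union of tori $(\C^*)^j$, and the total number of these is the coefficient of $(q-1)^j$ in the class. So both unions are partitioned into the same tori.
\end{proof}

\begin{exam}
Let $P_y=(\eta-z)(\eta-z^3)$, so that $Y$ has a node on $\zs$. The symplectic space $\cX_y$ has $\alpha=(\frac12,\frac32)$ and $\beta=1$. Its pieces are a point, one copy of $\C$, and two copies of $\C^2$ exchanged by a sign. In particular $\Gamma_Z$ varies with the piece.

Each half of the orthogonal space has $\alpha=(\frac12,\frac12)$ and $\beta=2$. It consists of a point, two copies of $\C$ and two copies of $\C^2$. The Euler characteristics are $4$ and $5$, so these spaces are not isomorphic. Counting one cell from each piece gives $1+q+q^2$ on both sides.
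\end{exam}

\section{Hitchin fibres without semi-abelian spectral data}\label{sec:counter}

\subsection{A Hodge-theoretic obstruction}
We write $\mathsf e(S)\in\Z[u,v]$ for the Hodge--Deligne polynomial of the compactly supported cohomology of a variety $S$, and use the same symbol for graded mixed Hodge structures. It is additive in stratifications and invariant under bijective morphisms.

\begin{lemm}\label{lemm:hodge}
Let $f:S\to A$ be a morphism to an abelian torsor of dimension $d$. Suppose that $f$ is topologically locally trivial and that the monodromy on the cohomology $H_c^*(Z,\Q)$ of a fibre is finite. Then
\[
\mathsf e(S)=(1-u)^d(1-v)^d\;\mathsf e\big(H_c^*(Z,\Q)^{\pi_1(A)}\big).
\]
Consequently, if $\Hit_G^{-1}(b)$ has a semi-abelian stratification and $d=\dim\Prym(b)$, then
\begin{equation}\label{eq:obstruction}
\mathsf e\big(\Hit_G^{-1}(b)\big)\in(1-u)^d(1-v)^d\,\Z[uv].
\end{equation}
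\end{lemm}

\begin{proof}
By \cite{Sa90} the local systems $R^jf_!\Q$ underlie graded-polarisable variations of mixed Hodge structure, and the Leray spectral sequence respects mixed Hodge structures. As the monodromy is finite, the invariant part is a constant direct summand. Over $\C$ its complement is a sum of non-trivial local systems of rank one, and these have no cohomology on a compact torus. This gives the formula.

The fibres of a semi-abelian stratum over an abelian torsor are disjoint unions of isomorphic cells. Each $H^j_c$ of such a union is pure of Tate type. The monodromy preserves a lattice and a definite form, so it is finite, and \eqref{eq:obstruction} follows.
\end{proof}

\subsection{A point of multiplicity four}

\begin{lemm}\label{lemm:curve}
For $n\geq3$ there is $b\in B_{2n}$ such that $\Sigma$ is integral and $Y$ has exactly one singular point $y_0$. This point lies on $\zs$, and $Y$ has three branches
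\[
\eta=c_i^2z^3+O(z^4),\qquad i=1,2,3,
\]
there, with the $c_i^2$ distinct and non-zero. Elsewhere $Y$ is transversal to $\zs$.
\end{lemm}

\begin{proof}
We first find $p\in X$ such that $K^{2n}(-9p)$ has no base points. Unless $(n,g)=(3,2)$ its degree is at least $2g$, and any $p$ will do. For $(n,g)=(3,2)$ there is a base point only if $K^5(-9p)\cong\cO_X(p')$ for some point $p'$. If this held for all $p$, then $p\mapsto p'$ would be a non-constant endomorphism of $X$, hence an automorphism, acting as $-9$ on the Jacobian. That is impossible.

Let $a_{2n}$ be a general section of $K^{2n}(-9p)$. It has a zero of order nine at $p$ and at least three other zeros, all simple. Put $P=\eta^3+a_6$ if $n=3$. If $n>3$, put $P=\eta^n+a_{2n-6}\eta^3+a_{2n}$, with $a_{2n-6}$ chosen beforehand and non-zero at $p$.

By Bertini's theorem $Y$ is smooth away from the fibre over $p$. In that fibre the non-zero roots of $P$ are simple. At the remaining point $y_0$ the Newton polygon gives the three branches.

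If $Y$ were the union of curves of degrees $n_1$ and $n_2$ over $X$, their intersection number would be $n_1n_2(4g-4)\geq8$. But they can only meet at $y_0$, with multiplicity at most $6$. So $Y$ is integral. As $\eta$ has a simple zero on $Y$, so is $\Sigma$.
\end{proof}

\begin{prop}\label{prop:odd}
For $b$ as in Lemma \ref{lemm:curve} and for either group, $\cX_{y_0}$ is projective and $H^i(\cX_{y_0},\Q)$ is pure of weight $i$. There is a non-zero $T_{y_0}$-invariant class of odd degree.
\end{prop}

\begin{proof}
Put $t^2=z$. Then $\KK=\C((t))^3$ with $\sigma(t)=-t$, and $T_{y_0}$ is the product of $\{\pm1\}^3$ and a connected group. In particular $\cX_{y_0}$ is projective.

As the norm is surjective, regular semisimple elements with the same characteristic polynomial are conjugate over $F$. So we may use the following models. Let a dot denote the standard symmetric form on $\C^3$ and on $\C^4=\C v_0\oplus\C^3$. We give the forms by their residue pairings, as in Lemma \ref{lemm:rank}:
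\begin{align*}
\Sp:\quad &V=\C^3((t)), &\langle f,f'\rangle&=\Res f(t)\cdot f'(-t)\,dt,\\
\SO:\quad &V=Fv_0\oplus\C^3((t)), &\langle f,f'\rangle&=\Res f(t)\cdot f'(-t)\,dt/t .
\end{align*}
In both cases $\gamma=t^3(Q+O(z))$, where $Q=\operatorname{diag}(c_1,c_2,c_3)$ and $Qv_0=0$.

For a lattice $L$ let $L_j$ be the space of coefficients of $t^j$ of the elements of $L$ of order at least $j$. It lies in $\C^3$, or in $\C^4$ for even $j$ in the orthogonal case. If $L\in\cX_{y_0}$, then
\begin{equation}\label{eq:hess}
L_j\subset L_{j+2},\qquad QL_j\subset L_{j+3},\qquad L_j^\perp=L_{-1-j}\ \ (\Sp),\qquad L_j^\perp=L_{-j}\ \ (\SO).
\end{equation}

We use the main theorem of \cite{GKM06} in the form proved in \S3 of its arXiv version. Suppose that an element has non-negative depth for a Moy--Prasad filtration and regular semisimple leading term. Then the orbits of the associated parahoric subgroup cut out a paving of the affine Springer fibre. Each part of the paving is an iterated affine space bundle over a smooth projective Hessenberg variety, via passage to leading terms.

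This applies to the $t$-adic filtration of $V$, for which $\gamma$ has depth $\frac32$ and leading term $t^3Q$. The Hessenberg varieties make up the spaces of solutions of \eqref{eq:hess} with prescribed dimensions. All parts of the paving have pure cohomology, so its long exact sequences split. Hence $H^*(\cX_{y_0})$ is pure. As a representation of $\{\pm1\}^3$ it is the sum of the cohomologies of the Hessenberg varieties, shifted by even degrees. It remains to find a space of solutions with an invariant class in $H^1$.

\emph{The symplectic case.} Take $L_j=0$ for $j\leq-4$, and lines $L_{-2}=\ell$ and $L_{-3}=L_{-1}=\ell'$. The other $L_j$ are determined by duality, and \eqref{eq:hess} becomes
\[
\ell\cdot\ell'=0,\qquad Q\ell\cdot\ell=0,\qquad Q\ell'\cdot\ell'=0 .
\]
This is a double covering of the conic $Q\ell\cdot\ell=0$, branched at its four distinct points with $Q^{-1}\ell\cdot\ell=0$. So it is a curve of genus one.

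Up to a scalar, a non-scalar element of $\{\pm1\}^3$ changes one sign, say the first. At a fixed point, $\ell$ and $\ell'$ would both be spanned by vectors $(0,\sqrt{c_3},\pm\sqrt{-c_2})$. The product of two such vectors is $c_3\pm c_2\neq0$. So there is no fixed point. The signs therefore act by translations, and trivially on $H^1$.

\emph{The orthogonal case.} Take $L_j=0$ for $j\leq-5$ and $j=-3$. Take isotropic lines $L_{-4}=L_{-2}=\ell\subset\C^4$ and $L_{-1}=\ell'\subset\C^3$, and an isotropic plane $L_0\supset\ell$. Then \eqref{eq:hess} becomes $Q\ell\subset\ell'$. Since $v_0$ is not isotropic, this means $\ell'=Q\ell$. The line $\ell$ lies in one isotropic plane of each of the two families. So we obtain two copies of the curve
\[
x_0^2+x_1^2+x_2^2+x_3^2=c_1^2x_1^2+c_2^2x_2^2+c_3^2x_3^2=0
\]
in $\mathbb P^3$, which is smooth of genus one. An odd number of sign changes exchanges the two copies. Two sign changes act without fixed points, because no point of the curve has two vanishing coordinates. They act by translations, so $H^1$ has non-zero invariants.
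\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:D}]
Take $b$ from Lemma \ref{lemm:curve}. For $y\neq y_0$ the space $\cX_y$ is a single discrete $T_y$-orbit, by Lemmas \ref{lemm:rank} and \ref{lemm:one} and Proposition \ref{prop:so5}. Let $\Gamma_1\subset\Gamma$ be the stabiliser of a point of $\prod_{y\neq y_0}\cX_y$. It lies between $\Gamma^0$ and $\Gb$. Steps 1 and 2 of the proof of Proposition \ref{prop:glue} need no admissible decomposition. They give a bijective morphism
\[
(\cP\times\cX_{y_0})/\Gamma_1\to\Hit_G^{-1}(b).
\]
The source is a bundle over $\cP/\Gamma_1$ with fibre $\cX_{y_0}/(\Gamma_1\cap\{\pm1\})$. Its monodromy acts through the finite group $\Gamma_1/\Gamma^0$.

By Lemma \ref{lemm:hodge}, $\mathsf e(\Hit_G^{-1}(b))$ is $(1-u)^d(1-v)^d$ times a non-empty sum of polynomials of graded Hodge substructures of $H^*(\cX_{y_0})$, each containing the $T_{y_0}$-invariants. By Proposition \ref{prop:odd} each summand contains a monomial of odd total degree. By purity all such monomials have negative coefficients, so they do not cancel. This contradicts \eqref{eq:obstruction}.
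\end{proof}

\begin{rema}\label{rema:open}
Theorem \ref{theo:D} shows that the bound on the multiplicity is optimal, but some curves of higher multiplicity still have semi-abelian spectral data. For example, take a singularity $x^k=z^l$ away from $\zs$, with $k$ and $l$ coprime. The fractional ideals with a given set of valuations form an affine space \cite{Pi07}. These spaces give an admissible decomposition, so such points may be allowed in Theorem \ref{theo:A}. We do not know the complete list of singularities that may be allowed. Theorem \ref{theo:D} also says nothing about weaker notions of stratification, in which the coverings may branch or the abelian part may grow on the lower strata.
\end{rema}

\end{document}
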